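\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}}
\def\An{\mathcal{A}}
\def\eps{\varepsilon}
\def\sgn{\operatorname{sgn}}

\title[Graded membranes]{Classification and uniqueness of blow-ups for graded membranes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study blow-ups in the $N$-membrane problem in arbitrary dimension. For every $N$ we classify all cones, and prove that the blow-up is unique at every free boundary point, provided that the weights of all but four membranes increase fast enough along the stack. For arbitrary weights we show that a connected cone depends on at most $N-2$ variables, and that the one-dimensional connected cones are isolated.
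\end{abstract}

\maketitle

\section{Introduction}

The $N$-membrane problem models a stack of elastic membranes which are pressed together by external forces and may touch but not cross. Given weights $\omega_i>0$ and constant forces $f_1>\dots>f_N$, a solution ${\bf u}=(u_1,\dots,u_N)$ in a domain of $\R^d$, $d\ge2$, minimizes
\begin{equation}\label{energy}
\int\sum\omega_i\left(\tfrac12|\nabla u_i|^2+f_iu_i\right)dx\qquad\text{subject to}\qquad u_1\ge\dots\ge u_N
\end{equation}
for its own boundary data. The coincidence sets and the free boundaries are
$$\Lambda_k:=\{u_k=u_{k+1}\},\qquad \Gamma_k:=\partial\{u_k>u_{k+1}\}.$$

Existence and $C^{1,\alpha}$ regularity are due to Chipot and Vergara-Caffarelli \cite{CV}. Savin and Yu \cite{SY1} proved $C^{1,1}$ regularity and a monotonicity formula of Weiss type \cite{W}. As a consequence blow-ups are homogeneous solutions of degree 2, which we call \emph{cones}. The local structure of the free boundaries then depends on two questions: what are the cones, and is the blow-up at a point unique?

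For $N=2$ this is the obstacle problem, and both questions were answered by Caffarelli \cite{C1,C2}. In the plane, Savin and Yu classified the cones \cite{SY1} and proved uniqueness \cite{SY3} for every $N$. For $N=3$ and general $d$ they analyzed the free boundaries near three families of cones \cite{SY2}, and left open whether the planar list of cones remains complete. Their classification works with arcs of the unit circle. We know of no classification in the literature for $d\ge3$ and $N\ge3$. For related models with ordered membranes see \cite{DS,Ma}.

In this paper we answer both questions in all dimensions and for every $N$, under an open condition on the weights.

We make the usual reductions. Near a given point we keep one maximal group of membranes which touch there, and merge those which coincide in a neighborhood. After a translation and after subtracting the average, we have
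\begin{equation}\label{norm}
0\in\cap\,\Gamma_k,\qquad \sum\omega_iu_i=0,\qquad\sum\omega_if_i=0.
\end{equation}
Cones are understood to satisfy \eqref{norm}. A cone is \emph{connected} if every $\Lambda_k$ has positive measure. It is \emph{split} if the membranes can be divided into groups $I$ of consecutive indices so that
$$u_i(x)=q_I(x)+P_i(x\cdot\nu_I),\qquad i\in I.$$
Here $q_I$ is a quadratic polynomial, $\nu_I$ is a unit vector, and $(P_i)_{i\in I}$ is a connected one-dimensional cone for the membranes in $I$ (zero if $|I|=1$). All planar cones are split.

Let $K\ge1$ and $\delta>0$. We say that the problem is \emph{$(K,\delta)$-graded} if $K^{-1}\le f_k-f_{k+1}\le K$ for all $k$ and, for some index $k_0$ with $N-3\le k_0\le N$,
\begin{equation}\label{graded}
\omega_k\le\delta\,\omega_{k+1}\quad\text{for }k<k_0,\qquad K^{-1}\le\omega_k/\omega_{k+1}\le K\quad\text{for }k\ge k_0.
\end{equation}
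Thus the forces and the last four weights can be prescribed freely, and each of the other membranes is much lighter than the one below it.

Our main results are the following.

\begin{thm}\label{T1}
For every $N$ and $K$ there is $\delta(N,K)>0$ such that, if the problem is $(K,\delta)$-graded, then every cone in every dimension is split. In particular every connected cone is one-dimensional.
\end{thm}

\begin{thm}\label{T2}
If the problem is $(K,\delta)$-graded with $\delta(N,K)$ small, then in every dimension the blow-up is unique at every free boundary point. With the normalization \eqref{norm}, there is a split cone ${\bf P}$ such that
$${\bf u}(x)={\bf P}(x)+O\left(|x|^2(-\log|x|)^{-1/d}\right).$$
If every $\Lambda_k$ has positive upper density at $0$, then ${\bf P}$ is one-dimensional, the exponent $1/d$ can be replaced by $1$, and all the $\Gamma_k$ are tangent at $0$ to the same hyperplane.
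\end{thm}

Part of the argument needs no assumption on the weights.

\begin{thm}\label{T3}
Let the weights and the forces $f_1>\dots>f_N$ be arbitrary.

a) If $N\ge3$, a connected cone depends on at most $N-2$ variables.

b) A cone which is close enough to a connected one-dimensional cone is a rotation of it.

c) The set of $(\omega,{\bf f})$ for which every group of consecutive membranes has only one-dimensional connected cones, in all dimensions, is open. The conclusions of Theorem \ref{T2} under \eqref{norm} hold on this set.
\end{thm}

We have not been able to remove the condition \eqref{graded}. For $N\ge5$ membranes of comparable weights, equal weights included, the classification in dimension $d\ge3$ remains open. The constant $\delta$ comes from compactness and is not explicit.

The strategy is as follows. As $\delta\to0$ the light membranes still feel the heavy ones, but no longer act on them. The limit system is triangular, and its cones can be found one membrane at a time. The difficulty is to return to $\delta>0$, because the one-dimensional cones are degenerate. At the linear level the $N-1$ free boundaries can be tilted independently, and the first obstruction is of second order in the tilts.

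We use the approximate solutions of \cite{SY3} to identify this obstruction. In the plane it was shown there to be nonzero by repeating the argument with arcs. For $d\ge3$ different free boundaries may tilt in different directions, and a new argument is needed. We write the obstruction as the gradient of a function of degree 3, which is concave along one subspace and nonnegative on another (Lemma \ref{nonorth}).

Theorem \ref{T3} a) treats translations as eigenfunctions with a small eigenvalue. This is in the spirit of the dimension reduction for Gaussian clusters of Heilman \cite{H} and Milman--Neeman \cite{MN}. The passage from an energy inequality to uniqueness follows the scheme of \cite{S,CSV,SY3}.

The paper is organized as follows. In Section 2 we rewrite the problem as a system for the gaps between the membranes, which makes sense also when $\delta=0$. Section 3 treats the 1D problem and the obstruction. In Section 4 we compare solutions with approximate solutions. We classify the cones in Section 5 and prove uniqueness in Section 6.

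\section{Notation and preliminaries}

In this section we introduce the system for the gaps and collect its basic properties.

\medskip

{\bf Notation.} We write $n=N-1$, $x=(x',x_d)$, and $\Delta'$ for the Laplacian in $x'$. We let $\Sph=\partial B_1$, $\Sph'=\Sph\cap\{x_d=0\}$ and $\An_\rho=B_\rho\setminus \overline B_{1/\rho}$. The $k$th coordinate vector of $\R^n$ is ${\bf 1}_k$. A \emph{string} is a set of consecutive indices in $\{1,\dots,n\}$. The distance from homogeneity is measured by
$$D_\rho(v):=\|x\cdot\nabla v-2v\|_{L^1(\An_\rho)}.$$

{\bf The gaps.} Solutions are locally $C^{1,1}$. Almost everywhere, $\Delta u_i$ is the weighted average of the forces over the membranes which coincide with $u_i$, see \cite[Section 2]{SY3}. Set
$$w_k=u_k-u_{k+1},\qquad g_k=f_k-f_{k+1}>0,\qquad \mu_k=\sum_{i\le k}\omega_i(f_i-\Delta u_i).$$
Then $\mu_k\ge0$, $\mu_kw_k=0$ and $\Delta w=g-A\mu$. Here $A$ is the positive definite tridiagonal matrix with
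$$A_{kk}=\omega_k^{-1}+\omega_{k+1}^{-1},\qquad A_{k,k+1}=A_{k+1,k}=-\omega_{k+1}^{-1}.$$
With $m_k=A_{kk}\mu_k$ and $\theta_k=\omega_k/(\omega_k+\omega_{k+1})$ we obtain the case $\varphi=0$ of
\begin{equation}\label{sys}
\Delta w=g+\varphi-Mm,\qquad w_k\ge0,\quad m_k\ge0,\quad m_kw_k=0,
\end{equation}
where
$$(Mm)_k=m_k-\theta_{k-1}m_{k-1}-(1-\theta_{k+1})m_{k+1},\qquad m_0=m_N=0.$$
We call $\varphi$ the \emph{error}. Solutions of \eqref{sys} have $m,\varphi\in L^\infty_{loc}$, so $w\in W^{2,q}_{loc}$ for all $q<\infty$.

Every $\theta\in(0,1)^n$ arises from some weights. We also allow their limits.

\begin{defi}
The vector $\theta\in[0,1)^n$ is \emph{admissible} if its zero entries, if any, come first.
\end{defi}

For $S\subset\{1,\dots,n\}$ let $R_S$ be the inverse of the principal submatrix $M_S$, extended by zeros. For admissible $\theta$,
\begin{equation}\label{Mmat}
\det M_S>0,\qquad R_S\text{ has nonnegative entries}.
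\end{equation}
If $\theta\in(0,1)^n$ this holds because $A$ is positive definite with nonpositive off-diagonal entries. In general $M$ is block triangular, with diagonal blocks equal to $1$ or of this kind. The constants in Sections 2--4 are uniform for $(\theta,g)$ near a fixed admissible pair.

Suppose $\varphi=0$, and let $S(x)=\{k:w_k(x)=0\}$. Since $\Delta w_k=0$ a.e. on $\Lambda_k$, we have $m=R_{S(x)}g$. Hence
\begin{equation}\label{mbd}
g_k\le m_k\le C\quad\text{a.e. on }\Lambda_k.
\end{equation}
If $\varphi\ge0$ then $\Delta w_k\ge g_k$ in $\{w_k>0\}$, and the maximum principle gives
\begin{equation}\label{nondeg}
\sup_{B_r(x_0)}w_k\ge\frac{g_k}{2d}r^2\qquad\text{if }x_0\in\overline{\{w_k>0\}}.
\end{equation}

{\bf An $L^1$ estimate.} The next lemma replaces the energy estimate, which degenerates with the weights.

\begin{lem}\label{kato}
Let $(w,m)$ and $(\tilde w,\tilde m)$ solve \eqref{sys} in $U$ with errors $\varphi$ and $\tilde\varphi$, and let $v=w-\tilde w$. If $U'\Subset U$ then
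\begin{align*}
\|m-\tilde m\|_{L^1(U')}+\|\Delta v\|_{L^1(U')}&\le C\left(\|v\|_{L^1(U)}+\|\varphi-\tilde\varphi\|_{L^1(U)}\right),\\
\|v\|_{L^\infty(U')}&\le C\left(\|v\|_{L^1(U)}+\|\varphi-\tilde\varphi\|_{L^\infty(U)}\right).
\end{align*}
\end{lem}

\begin{proof}
Let $a_k=|m_k-\tilde m_k|$ and $\psi_k=|\varphi_k-\tilde\varphi_k|$. We claim that
$$\sgn(v_k)\,\Delta v_k\ge(Ma)_k-\psi_k\quad\text{a.e.}$$
Where $v_k\ne0$, this holds since $-\sgn(v_k)(m_k-\tilde m_k)=a_k$. On $\{v_k=0\}$ we have $\Delta v_k=0$ a.e., so the equation shows that the right hand side is nonpositive.

By \eqref{Mmat} there is a vector $c$ with positive entries and $c^TM=(1,\dots,1)$. Kato's inequality \cite{K} gives
$$\Delta\sum c_k|v_k|\ge\sum a_k-c\cdot\psi.$$
The first estimate follows by testing with a cutoff function, and the second from the mean value inequality.
\end{proof}

{\bf Cones.} A cone for $(\theta,g)$ is a solution of \eqref{sys} in $\R^d$ with $\varphi=0$, homogeneous of degree 2, such that no $w_k$ vanishes identically. Each string defines a subsystem, obtained by dropping the $m_k$ outside the string.

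\begin{defi}
The pair $(\theta,g)$ is \emph{rigid} if, for every string and in every dimension, all connected cones of the subsystem are one-dimensional.
\end{defi}

If $|\Lambda_k|=0$ for a cone then $m_k=0$. Such indices cut the system into strings on which the cone is connected. For $\theta\in(0,1)^n$, the weighted average of each corresponding group of membranes is homogeneous with constant Laplacian, hence a quadratic polynomial. Therefore \emph{all cones of a rigid problem are split}.

\begin{lem}\label{orth}
Let $w$ solve \eqref{sys} in $\An_4$ with $\varphi=0$. Let $Q$ be a homogeneous harmonic quadratic polynomial and let $\eta\in C_0^\infty(\An_4)$ be radial. Then
$$\left|\int\eta\,Q\,m_k\,dx\right|\le C(\eta,Q)\,D_4(w).$$
In particular $\int_\Sph Q\,m_k=0$ for cones.
\end{lem}

\begin{proof}
In polar coordinates $\Delta(\eta Q)=r^{-d-3}(r^{d+3}\eta')'Q$, and $\int\eta Q=0$. Thus
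$$M\int\eta Q\,m\,dx=-\int w\,\Delta(\eta Q)\,dx=\int_\Sph Q\int\partial_r(r^{-2}w)\,r^{d+3}\eta'\,dr,$$
and $M$ is invertible.
\end{proof}

\begin{lem}\label{thin}
Let $(\theta,g)$ be rigid and let $w$ be a cone with $|\Lambda_k|=0$. Then some homogeneous harmonic quadratic polynomial $Q$ is positive on $\Lambda_k\setminus\{0\}$.
\end{lem}

\begin{proof}
We have $m_k=0$. By rigidity, each of $m_{k-1}$ and $m_{k+1}$ is a nonnegative multiple of the characteristic function of a half-space. Hence $\Delta w_k=g_k+\Delta Z$, where $Z\ge0$ is a sum of two functions of the form $c(x\cdot\nu)_+^2$. Take $Q=Z+g_k|x|^2/(2d)-w_k$.
\end{proof}

\section{The 1D problem}

In this section we construct the 1D solutions asymptotic to a connected cone, and prove the algebraic statement which obstructs tilting them. We fix an admissible pair $(\theta,g)$ and signs $s\in\{-1,1\}^n$. The sign $s_k$ is the side on which the $k$th gap is open.

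Given $z\in\R^n$, consider the problem of finding $y,\sigma\in\R^n$ with
\begin{equation}\label{lcp}
y=z+M\sigma,\qquad s_ky_k\ge0,\quad s_k\sigma_k\ge0,\quad y_k\sigma_k=0.
\end{equation}
This is a linear complementarity problem for the matrix $(s_ks_lM_{kl})$. Its principal minors are positive, so there is exactly one solution \cite[Theorem 3.3.7]{CPS}. If $y=0$ on $S$ and $\sigma=0$ off $S$, then $\sigma=-R_Sz$. It follows that $\sigma$ is continuous in $(z,\theta)$, and piecewise linear and Lipschitz in $z$.

Now let $z=tg+\beta$, with $t\in\R$ and $\beta\in\R^n$. On each linear piece $\sigma'=-R_Sg$, so $\sigma_k'\le-g_k$ for $k\in S$ and $y_k'\ge g_k$ for $k\notin S$. Hence $y_k-\sigma_k$ increases in $t$ with slope at least $g_k$. Its unique zero $t_k(\beta)$ is Lipschitz and homogeneous of degree 1. For $t$ different from all the $t_k(\beta)$, the relevant set is
$$S(t,\beta)=\{k:\ s_k(t-t_k(\beta))<0\}.$$
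For $\pm t>C|\beta|$ it equals $S^\pm:=\{k:s_k=\mp1\}$. We define
$$h_k(t,\beta):=\int_{t_k(\beta)}^ty_k(\tau g+\beta)\,d\tau,\qquad p(t):=h(t,0).$$
Then $p_k=\frac12\lambda_k(s_kt)_+^2$ with $\lambda_k>0$. Since the coincidence sets determine $m$, every connected 1D cone is obtained in this way for some $s$.

The following is a version of \cite[Lemmas 3.2 and 3.3]{SY3} which includes the limit systems.

\begin{lem}\label{L1D}
a) The function $h(\cdot,\beta)$ solves \eqref{sys} on $\R$ with $\varphi=0$ and $m=R_{S(t,\beta)}g$. Moreover $h(t,\beta+\rho g)=h(t+\rho,\beta)$ for $\rho\in\R$.

b) As a function of $(t,\beta)$, $h$ is homogeneous of degree 2 and $|D^2h|\le C$. It depends continuously on $(\theta,g)$.

c) We have $h_k=0$ if $s_kt<-C|\beta|$, and
$$h_k(t,\beta)=p_k(t)+t\,(L\beta)_k+e_k(\beta)\qquad\text{if }s_kt>C|\beta|.$$
Here $L$ is an invertible matrix, and $e\in C^{1,1}$ is homogeneous of degree 2.
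\end{lem}

\begin{proof}
Part a) is immediate from the construction. For b), $\partial_th=y$ is Lipschitz. Also $\nabla_\beta h_k$ is the integral from $t_k(\beta)$ to $t$ of the $k$th row of $\mathrm{Id}-MR_{S(\tau,\beta)}$. This is a Lipschitz function of $t,t_1(\beta),\dots,t_n(\beta)$.

The expansion in c) holds with $(L\beta)_k=(\beta-MR_{S^{\pm}}\beta)_k$ for $s_k=\pm1$. If $L\beta=0$, then $\beta=MR_{S^+}\beta=MR_{S^-}\beta$. The vectors $R_{S^\pm}\beta$ are then equal and have disjoint supports, so $\beta=0$.
\end{proof}

The map $e$ is the error function of \cite{SY3}. The next lemma is the key algebraic fact.

\begin{lem}\label{nonorth}
Let $b:\R^{d-1}\to\R^n$ be linear, and assume that
\begin{equation}\label{solv}
\int_{\Sph'}x_i\,e(bx')=0,\qquad i=1,\dots,d-1.
\end{equation}
Then the range of $b$ is contained in the line $\R g$.
\end{lem}

\begin{proof}
The case $n=1$ is trivial. In Steps 1--5 we assume that $\theta\in(0,1)^n$. We replace $\sigma_k$ by $\sigma_k/A_{kk}$, so that $A$ takes the place of $M$ in \eqref{lcp} and in the definition of $R_S$.

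Call a maximal string on which $s$ is constant a \emph{run}. Let $A_0$ be obtained from $A$ by erasing the entries that join different runs. Then $A_0^{-1}=R_{S^+}+R_{S^-}$, and $\gamma:=A_0^{-1}g$ has positive entries.

\medskip

{\it Step 1: the odd part of $e$ is given by a gradient.} The vector $\sigma(z)$ is the maximizer in
$$\Phi(z):=\max\left\{-2\sigma\cdot z-\sigma\cdot A\sigma:\ s_k\sigma_k\ge0\ \text{ for all }k\right\},$$
and $\nabla\Phi=-2\sigma$. Set
$$\chi(z):=\Phi(z)+\Phi(-z)-z\cdot A_0^{-1}z,\qquad G(\beta):=\int_\R\chi(tg+\beta)\,dt.$$
The integrand vanishes for $|t|>C|\beta|$. The function $G$ is homogeneous of degree 3, and $G(\beta+\rho g)=G(\beta)$.

Integrate $y=\partial_th$ over a long interval and use Lemma \ref{L1D} c). With $z=tg+\beta$ this gives
$$(s_ke_k(\beta))_k=A\int_\R\left(\sigma(z)+R_{S^{\sgn t}}\,z\right)dt.$$
We write the same identity for $-\beta$, change $t$ into $-t$ in it, and subtract:
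$$\big(s_k(e_k(\beta)-e_k(-\beta))\big)_k=A\int_\R\left(\sigma(z)-\sigma(-z)+A_0^{-1}z\right)dt=-\tfrac12A\nabla G(\beta).$$
So \eqref{solv} implies that, for every $n\times n$ matrix $T$,
\begin{equation}\label{test}
\int_{\Sph'}\nabla G(bx')\cdot Tbx'=0.
\end{equation}

{\it Step 2: $G$ is concave in the directions of}
$$V_-:=\{(c_kg_k)_k:\ c_k\text{ is constant on each run}\}.$$
Indeed,
$$D^2G(\beta)=2\int_\R\left(R_{S(t,\beta)}+R_{S(-t,-\beta)}-A_0^{-1}\right)dt$$
is continuous in $\beta$ and annihilates $g$. Its entries $G_{kl}$ are nonnegative if $k$ and $l$ lie in different runs, since there $A_0^{-1}$ vanishes. Therefore, on $V_-$,
$$\sum G_{kl}\,c_kg_k\,c_lg_l=-\tfrac12\sum G_{kl}\,g_kg_l\,(c_k-c_l)^2\le0.$$

For the next two steps we write
$$\ell:=A_0^{-1}(tg+\beta),\qquad\ell_k=\gamma_k\,(t+\rho_k(\beta)),$$
which defines linear functions $\rho_k$. They all agree if and only if $\beta\in\R g$. We split $\ell=\ell'+\ell''$, where $\ell'$ keeps the components with $s_k\ell_k<0$ and $\ell''$ keeps the others.

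\medskip

{\it Step 3: $G>0$ on $V_+\setminus\R g$, where}
$$V_+:=\{\beta:\ \rho_k(\beta)=\rho_{k+1}(\beta)\text{ whenever }s_k\ne s_{k+1}\}.$$
We use $-\ell'$ as a competitor in $\Phi(z)$ and $\ell''$ in $\Phi(-z)$, and obtain
$$\chi(z)\ge\ell\cdot A_0\ell-\ell'\cdot A\ell'-\ell''\cdot A\ell''.$$
The diagonal terms cancel. If $s_k\ne s_{k+1}$, then $\ell_k$ and $\ell_{k+1}$ have the same sign. They vanish or fall in different parts, and this pair contributes nothing. If $s_k=s_{k+1}$, the pair contributes $2|A_{k,k+1}|\max\{-\ell_k\ell_{k+1},0\}$. Thus $\chi\ge0$, and $\chi>0$ on an interval of $t$ unless all the $\rho_k$ agree.

\medskip

{\it Step 4: $G<0$ on $V_-\setminus\R g$.} For every competitor $\sigma$,
$$\sigma\cdot A\sigma=\sigma\cdot A_0\sigma+2\sum_{s_k\ne s_{k+1}}|A_{k,k+1}|\,|\sigma_k\sigma_{k+1}|.$$
Hence $\Phi\le\Phi_0$, where $\Phi_0$ is defined with $A_0$ in place of $A$. For $\beta=(c_kg_k)_k\in V_-$ we have $\rho_k=c_k$, and on each run the entries of $z$ and $\ell$ have one common sign. So the unique maximizers for $\Phi_0(z)$ and $\Phi_0(-z)$ are $-\ell'$ and $\ell''$, and
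$$\Phi_0(z)+\Phi_0(-z)=z\cdot A_0^{-1}z.$$
This gives $\chi\le0$. Suppose $c_k\ne c_{k+1}$, so that $s_k\ne s_{k+1}$, and let $t$ lie strictly between $-c_k$ and $-c_{k+1}$. Then $\ell_k$ and $\ell_{k+1}$ are nonzero and fall in the same part, and therefore $\chi<0$.

\medskip

{\it Step 5: conclusion for $\theta\in(0,1)^n$.} There is a linear map $\pi:\R^n\to V_-$ with $\beta-\pi\beta\in V_+$. Indeed, take $c=0$ on the first run, and let $c_k$ jump between runs by the same amounts as $\rho_k(\beta)$. By Step 2,
$$G(\beta-\pi\beta)\le G(\beta)-\nabla G(\beta)\cdot\pi\beta=\nabla G(\beta)\cdot\left(\tfrac13\beta-\pi\beta\right).$$
We put $\beta=bx'$ and integrate over $\Sph'$. By \eqref{test} and Step 3 we find $\beta-\pi\beta\in\R g$, so the range of $b$ lies in $V_-$. Finally, \eqref{test} with $T=\mathrm{Id}$ gives $\int_{\Sph'}G(bx')=0$, and Step 4 shows that the range lies in $\R g$.

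\medskip

{\it Step 6: $\theta_1=0$.} The equations for $k\ge2$ do not involve the first gap. By induction on $n$,
$$bx'=\rho(x')\,g+\tau(x')\,{\bf 1}_1$$
with $\rho$ and $\tau$ linear. By Lemma \ref{L1D} a) and c), $e_1(bx')$ differs from $e_1(\tau(x'){\bf 1}_1)$ by a quadratic form in $x'$, which does not contribute to \eqref{solv}.

For $\beta=\tau{\bf 1}_1$ we have $y_1=F(t)+\tau+\sigma_1$, where $F=g_1t-(1-\theta_2)\sigma_2$. The function $F$ vanishes at $0$ and has constant slopes $\kappa_\pm>0$ on $\{\pm t>0\}$. These slopes are different, since $\sigma_2$ is nonzero on exactly one half-line. Hence
$$e_1(\tau{\bf 1}_1)=\int_{t_1}^0(F+\tau)\,dt=\frac{\tau_+^2}{2\kappa_-}+\frac{\tau_-^2}{2\kappa_+}.$$
Now \eqref{solv} gives $(\kappa_-^{-1}-\kappa_+^{-1})\int_{\Sph'}\tau_+^3=0$, so $\tau\equiv0$.
\end{proof}

\section{Approximate solutions}

In this section we show that, near a connected 1D cone, the distance from homogeneity controls both the tilts of the free boundaries and the distance to an approximate solution.

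Given a linear map $b:\R^{d-1}\to\R^n$, we let
$$H_b(x):=h(x_d,bx').$$
By Lemma \ref{L1D}, $H_b$ is homogeneous of degree 2. It solves \eqref{sys} with error $\Delta'H_b$, and $|\Delta'H_b|\le C|b|^2$.

\begin{prop}\label{main}
Let $p$ be a connected 1D cone with signs $s$ for an admissible pair $(\theta^0,g^0)$. There are $\eps_0$ and $C$ with the following property. Let $(\theta,g)$ be admissible and within $\eps_0$ of $(\theta^0,g^0)$. Let $w$ solve \eqref{sys} in $\An_3$ with an error $\varphi\ge0$, and assume that $|w-p(x_d)|\le\eps_0$. Then, after an orthogonal change of coordinates, there is $b$ such that
$$\|w-H_b\|_{L^1(\An_3)}+|b|^2\le C\left(D_3(w)+\|\varphi\|_{L^1(\An_3)}\right).$$
Here $H_b$ is built from $(\theta,g)$ and $s$.
\end{prop}

\begin{proof}
Let $E$ be the minimum of the left hand side over all orthogonal changes of coordinates and all $b$. If the statement fails, there is a sequence with $\eps_0\to0$, $E>0$ and
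\begin{equation}\label{small}
D_3(w)+\|\varphi\|_{L^1(\An_3)}=o(E).
\end{equation}
We omit the index of the sequence and work in the minimizing coordinates. Then $E\to0$, and $w$ still converges uniformly to $p(x_d)$.

\medskip

{\it Step 1: compactness.} The functions $(w-H_b)/E$ are bounded in $L^1(\An_3)$. By Lemma \ref{kato} their Laplacians are bounded in $L^1_{loc}$, so the functions are bounded in $W^{1,q}_{loc}$ for some $q>1$. Along a subsequence
$$(w-H_b)/E\to v\quad\text{in }L^1_{loc}(\An_3),\qquad b/\sqrt E\to\hat b.$$
By \eqref{small}, the quadratic rescalings of $(w-H_b)/E$ to any two radii differ by $o(1)$ in $L^1(\Sph)$. Hence $v$ is homogeneous of degree 2, and the convergence holds in $L^1(\An_3)$.

\medskip

{\it Step 2: the limit.} Fix a compact subset of $\An_3\cap\{\pm x_d>0\}$. By \eqref{nondeg}, far enough in the sequence both $w_k$ and $H_{b,k}$ vanish on it for $k\in S^\pm$, and both are positive for $k\notin S^\pm$. The equations with $k\in S^\pm$ then show that the two multipliers differ by $R_{S^\pm}\varphi$, which is $o(E)$ in $L^1$.

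Below, $e$, $L$, $\lambda$ refer to $(\theta^0,g^0)$. The remaining equations and Lemma \ref{L1D} c) give
$$v_k=0\ \text{ in }\{s_kx_d<0\},\qquad v_k+e_k(\hat bx')\ \text{ is harmonic in }\{s_kx_d>0\}.$$
Since $v_k\in W^{1,q}_{loc}$, its trace on $\{x_d=0\}$ is zero. Its Laplacian is bounded in the half-space, so it is $C^1$ up to the boundary.

We apply Green's formula on the half-sphere to $v_k+e_k(\hat bx')$ and $x_ix_d$, which are both harmonic and homogeneous of degree 2. This gives \eqref{solv} for $\hat b$. By Lemma \ref{nonorth},
$$\hat bx'=(\xi\cdot x')\,g^0\qquad\text{for some }\xi\in\R^{d-1}.$$
Then $e_k(\hat bx')=\frac12\lambda_k(\xi\cdot x')^2$. So $v_k+|\xi|^2p_k$ is harmonic in the half-space and vanishes on its boundary, and it must be $x_d$ times a linear function of $x'$. As $L$ is invertible, there is a linear map $a:\R^{d-1}\to\R^n$ with
\begin{equation}\label{vform}
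v=-|\xi|^2p(x_d)+\nabla_\beta h(x_d,0)\,ax'.
\end{equation}

{\it Step 3: a better approximation.} Write $bx'=\sqrt E(\xi\cdot x')g+b_1x'$, where $|b_1|=o(\sqrt E)$. Then
$$H_b(x)=h\left(x_d+\sqrt E\,\xi\cdot x',\,b_1x'\right).$$
Choose rotated coordinates $\tilde x$ with $|\tilde x-x|\le C\sqrt E|x|$ and
$$\tilde x_d=(1+E|\xi|^2)^{-1/2}\left(x_d+\sqrt E\,\xi\cdot x'\right).$$
Let $\tilde b=b_1+Ea$. Uniformly in $\An_3$,
$$\tilde x_d-(x_d+\sqrt E\,\xi\cdot x')=-\tfrac12E|\xi|^2x_d+o(E),\qquad\tilde b\tilde x'-b_1x'=Eax'+o(E).$$
We use $|D^2h|\le C$, the identity $tp'(t)=2p(t)$ and \eqref{vform}, and find
$$H_{\tilde b}(\tilde x)=H_b(x)+Ev(x)+o(E).$$
Thus $\|w-H_{\tilde b}(\tilde x)\|_{L^1(\An_3)}+|\tilde b|^2=o(E)$, which contradicts the definition of $E$.
\end{proof}

For a cone the right hand side in Proposition \ref{main} is zero. So $b=0$ and the cone is one-dimensional. This proves Theorem \ref{T3} b).

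\section{Classification of cones}

In this section we prove Theorem \ref{T1}. We first bound the number of variables, then treat the limit systems, and finally show that rigidity is an open condition.

For $\phi,\psi\in H^1(\Sph)$ let
$$\langle\phi,\psi\rangle:=\int_\Sph\nabla_\Sph\phi\cdot\nabla_\Sph\psi-(d-1)\phi\psi.$$
By the Poincar\'e inequality, $\langle\phi,\phi\rangle\ge0$ if $\int_\Sph\phi=0$, with equality only for linear functions. We write $\Omega_k=\Sph\setminus\Lambda_k$. If $\psi$ is homogeneous of degree 1 and harmonic in $\{w_k>0\}$, then $\langle\phi,\psi\rangle=0$ for all $\phi\in H_0^1(\Omega_k)$.

\begin{lem}\label{rank}
Let $\theta\in(0,1)^n$. A connected cone depends on at most $\max\{1,n-1\}$ variables.
\end{lem}

\begin{proof}
Let $X=\prod H^1_0(\Omega_k)$, and for $\R^n$-valued functions set
$$[\phi,\psi]:=\sum(A^{-1})_{kl}\langle\phi_k,\psi_l\rangle.$$
Since $A^{-1}$ is positive definite, this form is nonnegative on functions of mean zero, and among these it vanishes only on linear ones. A linear function in $X$ is zero, because $|\Lambda_k|>0$ for all $k$.

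For $\xi\in\R^d$ we have $\partial_\xi w\in X$. Also $\Delta(A^{-1}w)=A^{-1}g-\mu$, so $(A^{-1}\partial_\xi w)_k$ is harmonic in $\{w_k>0\}$. Hence
\begin{equation}\label{jac}
[\phi,\partial_\xi w]=0\qquad\text{for all }\phi\in X.
\end{equation}
In particular $[\partial_\xi w,\partial_\xi w]=0$. So $w$ is invariant along the kernel of the linear map
$$T:\R^d\to\R^n,\qquad T\xi:=\int_\Sph\partial_\xi w.$$
It remains to show that $T$ is not onto when $n\ge2$. Suppose that $T\xi_k={\bf 1}_k$ for $k=1,\dots,n$. We claim that
\begin{equation}\label{claim}
\partial_{\xi_k}w_l=0\qquad\text{for }l\ne k.
\end{equation}

For $\phi\in H_0^1(\Omega_k)$, the function $\tilde\phi=\phi{\bf 1}_k-(\int_\Sph\phi)\,\partial_{\xi_k}w\in X$ has mean zero. By \eqref{jac},
$$0\le[\tilde\phi,\tilde\phi]=(A^{-1})_{kk}\langle\phi,\phi\rangle.$$
If $\langle\phi,\phi\rangle=0$ for some $\phi\ne0$, then $\tilde\phi=0$ and \eqref{claim} follows.

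Otherwise $\langle\cdot,\cdot\rangle$ is coercive on $H_0^1(\Omega_k)$, and $\langle z,z\rangle$ has a minimizer $z$ in $1+H^1_0(\Omega_k)$. It is orthogonal to $H_0^1(\Omega_k)$, and $\langle z,z\rangle\le\langle1,1\rangle<0$. Then $\psi=zA{\bf 1}_k$ satisfies
$$[\psi,\phi]=0\ \text{ for }\phi\in X,\qquad[\psi,\psi]=A_{kk}\langle z,z\rangle<0.$$
Subtracting from $\psi$ a derivative $\partial_\xi w$ with the same mean, we obtain a function of mean zero on which the form is negative. This is impossible, and \eqref{claim} is proved.

By \eqref{claim} each $w_l$ depends on one variable, and these variables are linearly independent. So $\Lambda_1$ and $\Lambda_2$ are half-spaces with non-parallel boundaries, and $\Delta w_1$ is constant outside $\Lambda_1$. But there $\Delta w_1=g_1+(1-\theta_2)m_2$, which is not constant by \eqref{mbd}. This is a contradiction.
\end{proof}

Lemma \ref{rank} is Theorem \ref{T3} a). We combine it with the planar theorem of Savin and Yu: \emph{for $d=2$, any $N$ and any weights, every connected cone is one-dimensional}. See \cite[Theorem 1.4]{SY1} for equal weights, and \cite[Section 2 and the proof of Lemma 4.3]{SY3} for general weights. It follows that $(\theta,g)$ is rigid whenever $\theta\in(0,1)^n$ and $n\le3$.

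\begin{lem}\label{limit}
If $\theta$ is admissible and has at most three nonzero entries, then $(\theta,g)$ is rigid.
\end{lem}

\begin{proof}
The hypothesis passes to strings, and for $n=1$ the system does not depend on $\theta$. By induction it suffices to consider a connected cone with $n\ge2$ and $\theta_1=0$, for which $w_2,\dots,w_n$ depend only on $x_d$. Then
$$\Delta w_1=\kappa(x_d)\quad\text{in }\{w_1>0\},$$
where $\kappa=g_1+(1-\theta_2)m_2$ takes two different values $\kappa_\pm$ on $\{\pm x_d>0\}$.

If $\xi$ is orthogonal to the $x_d$-axis, then $\partial_\xi w_1$ belongs to $H_0^1(\Omega_1)$ and is harmonic in $\{w_1>0\}$. Thus $\langle\partial_\xi w_1,\partial_\xi w_1\rangle=0$. If in addition $\int_\Sph\partial_\xi w_1=0$, this derivative is linear and therefore zero. So $w_1$ depends on $x_d$ and at most one other variable, and we may assume that $d=2$.

Let $J$ be a component of $\Omega_1$, an arc of length less than $2\pi$. On $J$ the function $\phi=\partial_1w_1$ solves $\phi''+\phi=0$, and it vanishes at the end points. If $\phi\not\equiv0$, then $J$ has length $\pi$. If $\phi\equiv0$, then $w_1=cx_2^2$ on $J$, and again $J$ has length $\pi$. Since $|\Lambda_1|>0$, there is no other component.

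Both $w_1$ and $\nabla w_1$ vanish at the ends of $J$. Integrating by parts in the angle $\vartheta$,
$$0=\int_J\kappa\,e^{2i\vartheta}d\vartheta=(\kappa_+-\kappa_-)\int_{J\cap\{x_2>0\}}e^{2i\vartheta}d\vartheta.$$
Hence $J$ is the upper or the lower half-circle. There $w_1=\frac12\kappa_\pm x_2^2$, since the two functions solve the same ODE with the same Cauchy data.
\end{proof}

\begin{prop}\label{open}
If $(\theta^0,g^0)$ is admissible and rigid, then every nearby $(\theta,g)$ with $\theta\in(0,1)^n$ is rigid.
\end{prop}

\begin{proof}
We treat the full system, as the argument for each string is the same. Suppose that $w^j$ are connected cones which are not one-dimensional, with parameters tending to $(\theta^0,g^0)$. By Lemma \ref{rank} we may assume that they are all defined in $\R^n$.

By \eqref{mbd} the Laplacians $\Delta w^j$ are bounded. Moreover $w^j\ge0$ and $2d\int_\Sph w^j=\int_\Sph\Delta w^j$. So a subsequence converges in $C^1_{loc}$ to a homogeneous solution $w$ for $(\theta^0,g^0)$. By \eqref{nondeg} no $w_k$ vanishes identically, so $w$ is a cone.

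Suppose that $|\{w_k=0\}|=0$ for some $k$, and let $Q$ be given by Lemma \ref{thin}. For large $j$ we have $Q>0$ on $\{w^j_k=0\}\cap\Sph$. Lemma \ref{orth} then forces $m_k^j=0$, which contradicts \eqref{mbd} and the connectedness of $w^j$.

So $w$ is connected, and by rigidity it is one-dimensional. Proposition \ref{main} now shows that $w^j$ is one-dimensional for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Consider the pairs $(\theta,g)$ with $g\in[K^{-1},K]^n$ and
$$\theta_k=0\ \text{ for }k<k_0,\qquad\frac1{K+1}\le\theta_k\le\frac K{K+1}\ \text{ for }k\ge k_0,$$
where $N-3\le k_0\le N$. They form a compact set, and they are rigid by Lemma \ref{limit}. The parameters of a $(K,\delta)$-graded problem differ from such a pair by at most $\delta$ in each entry. By Proposition \ref{open} the problem is rigid if $\delta$ is small, and so its cones are split.
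\end{proof}

Proposition \ref{open} also gives the first assertion of Theorem \ref{T3} c).

\section{Uniqueness of blow-ups}

In this section we prove Theorem \ref{T2} and complete the proof of Theorem \ref{T3}. We assume that the problem is rigid and that ${\bf u}$ satisfies \eqref{norm}. Products of vectors in $\R^N$ are taken with the weights $\omega_i$.

Let ${\bf u}_r(x)=r^{-2}{\bf u}(rx)$, and define
\begin{align*}
W(r)&:=\int_{B_1}\left(\tfrac12|\nabla{\bf u}_r|^2+{\bf f}\cdot{\bf u}_r\right)-\int_\Sph|{\bf u}_r|^2,\\
\mathcal F({\bf v})&:=\frac1{d+2}\int_\Sph\tfrac12|\nabla_\Sph{\bf v}|^2-d|{\bf v}|^2+{\bf f}\cdot{\bf v}.
\end{align*}
We recall the following from \cite{SY1} and \cite[Section 5]{SY3}. The ${\bf u}_r$ are locally bounded in $C^{1,1}$. Their limits as $r\to0$ are cones ${\bf P}$, and $\mathcal F({\bf P})=W(0+)$. Moreover
\begin{equation}\label{weiss}
rW'(r)\ge\frac12\int_\Sph|x\cdot\nabla{\bf u}_r-2{\bf u}_r|^2,\qquad W(r)\le\mathcal F({\bf u}_r).
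\end{equation}
The second inequality compares ${\bf u}_r$ with the homogeneous extension of its trace.

\begin{prop}\label{loj}
For all small $r$,
$$W(r)-W(0+)\le C\,D_4({\bf u}_r)^{1+\alpha},\qquad\alpha=\frac1{d+1}.$$
If all blow-ups are connected, the same holds with $\alpha=1/2$.
\end{prop}

\begin{proof}
By compactness it suffices to prove this when ${\bf u}_r$ is close in $C^1(B_4)$ to a fixed blow-up ${\bf P}$, with constants depending on ${\bf P}$. We write ${\bf u}$ for ${\bf u}_r$ and $D$ for $D_4({\bf u}_r)$, and we may assume that $D\le1$. The gaps whose coincidence sets for ${\bf P}$ have measure zero divide the membranes into groups $I$. Within each group the gaps of ${\bf P}$ form a connected 1D cone.

\medskip

{\it Step 1: the groups interact weakly.} Let $k$ separate two groups, and let $Q$ be given by Lemma \ref{thin} for ${\bf P}$. By uniform convergence, $Q\ge c>0$ on $\{w_k=0\}\cap\An_4$. Lemma \ref{orth} gives
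\begin{equation}\label{weak}
\|m_k\|_{L^1(\An_3)}\le CD.
\end{equation}

{\it Step 2: approximation.} The gaps within a group $I$ solve their subsystem with a nonnegative error, whose $L^1$ norm is at most $CD$ by \eqref{weak}. Proposition \ref{main} provides $H=H_b$, in coordinates depending on $I$, with $|b|^2\le CD$. Let ${\bf V}^I$ be the vector with gaps $H$ and weighted average zero. We set ${\bf V}^I=0$ if $|I|=1$.

Let $u_I$ and $f_I$ be the weighted averages over $I$. By \eqref{weak}, $\|\Delta u_I-f_I\|_{L^1(\An_3)}\le CD$. So there is a homogeneous quadratic polynomial $q_I$ with
$$\Delta q_I=f_I,\qquad\|u_I-q_I\|_{L^1(\An_3)}\le CD.$$
This follows by contradiction as in Step 1 of Proposition \ref{main}: the normalized limit is harmonic and homogeneous of degree 2, hence a polynomial which could have been subtracted.

Define ${\bf v}$ by $v_i=q_I+V_i^I$ for $i\in I$, and let ${\bf z}={\bf u}-{\bf v}$. Denote by $\mu^H$ the multipliers of the functions $H$, normalized like $\mu$. By Lemma \ref{kato}, for every gap $k$ inside a group,
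\begin{equation}\label{est1}
\|{\bf z}\|_{L^1(\An_3)}+\|\Delta{\bf z}\|_{L^1(\An_2)}+\|\mu_k-\mu_k^H\|_{L^1(\An_2)}\le CD.
\end{equation}
Since ${\bf z}$ has a bounded gradient, interpolation gives
\begin{equation}\label{est2}
\|{\bf z}\|_{L^\infty(\An_2)}\le CD^{1/(d+1)}.
\end{equation}
If ${\bf P}$ is connected there is one group and no error. In that case Lemma \ref{kato} improves \eqref{est2} to $CD$. So in both cases $|{\bf z}|\le CD^\alpha$ in $\An_2$.

\medskip

{\it Step 3: the energy of ${\bf u}$.} As ${\bf v}$ is homogeneous, for $1\le\rho\le3/2$ we have
$$(d+2)\left(\mathcal F({\bf u}_\rho)-\mathcal F({\bf v})\right)\le\int_\Sph({\bf f}-\Delta{\bf v})\cdot{\bf z}_\rho+\frac12\int_\Sph|\nabla_\Sph{\bf z}_\rho|^2.$$
We integrate in $\rho$. Integration by parts with a cutoff bounds the last term by
$$C\|{\bf z}\|_{L^\infty(\An_2)}\left(\|\Delta{\bf z}\|_{L^1(\An_2)}+\|{\bf z}\|_{L^1(\An_2)}\right)\le CD^{1+\alpha}.$$
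For the first term, summation by parts within each group gives
$$({\bf f}-\Delta{\bf v})\cdot{\bf z}=\sum\mu_k^H(w_k-H_k)+O(|b|^2|{\bf z}|),$$
where $k$ runs over the gaps inside the groups. Since $\mu_k^HH_k=\mu_kw_k=0$ and $\mu_kH_k\ge0$,
$$\mu_k^H(w_k-H_k)\le(\mu_k^H-\mu_k)(w_k-H_k).$$
So this term is also bounded by $CD^{1+\alpha}$. By \eqref{weiss} we have $W(r)\le W(\rho r)\le\mathcal F({\bf u}_\rho)$, and therefore
$$W(r)\le\mathcal F({\bf v})+CD^{1+\alpha}.$$

{\it Step 4: the energy of ${\bf v}$.} The functional $\mathcal F$ is the sum of the contributions of the averages $q_I$ and of the vectors ${\bf V}^I$. The former depend only on $\Delta q_I=f_I$, and the latter are invariant under rotations. So we only need to compare ${\bf V}={\bf V}^I$ with the vector ${\bf V}^0$ that corresponds to $b=0$. With $\hat{\bf f}=(f_i-f_I)_{i\in I}$, the difference of their energies is
$$\frac1{d+2}\int_\Sph\left(\hat{\bf f}-\tfrac12\Delta{\bf V}-\tfrac12\Delta{\bf V}^0\right)\cdot({\bf V}-{\bf V}^0).$$
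In the strip $|x_d|\le C|b|$ the integrand is $O(|b|^2)$. Outside the strip the two vectors have the same coincidence sets, so $(\hat{\bf f}-\Delta{\bf V}^0)\cdot({\bf V}-{\bf V}^0)=0$. There the integrand equals $-\frac12\Delta'{\bf V}\cdot({\bf V}-{\bf V}^0)=O(|b|^3)$. Hence
$$\mathcal F({\bf v})\le\mathcal F({\bf P})+CD^{3/2},$$
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} and of Theorem \ref{T3} c)]
First assume that the problem is rigid and \eqref{norm} holds. Let $r_j=16^{-j}$, and set
$$\mathcal E_j=W(4r_j)-W(0+),\qquad\mathcal D_j=D_4({\bf u}_{r_j}).$$
By \eqref{weiss} and Proposition \ref{loj}, for large $j$,
$$\mathcal D_j^2\le C(\mathcal E_j-\mathcal E_{j+1}),\qquad\mathcal E_{j+1}\le C\mathcal D_j^{1+\alpha}.$$
Thus $\mathcal E_{j+1}^{2/(1+\alpha)}\le C(\mathcal E_j-\mathcal E_{j+1})$, which implies $\mathcal E_j\le Cj^{-(1+\alpha)/(1-\alpha)}$. By the Cauchy--Schwarz inequality,
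$$\sum_{J\le j<2J}\mathcal D_j\le C(J\mathcal E_J)^{1/2}\le CJ^{-\alpha/(1-\alpha)}.$$
Summing over dyadic values, the same bound holds for the whole tail $j\ge J$. This tail controls the variation of ${\bf u}_r$ in $L^1(\Sph)$ for $r\le r_J$. So ${\bf u}_r$ converges to a single cone ${\bf P}$, and
$$\|{\bf u}_r-{\bf P}\|_{L^1(\Sph)}\le C(-\log r)^{-\alpha/(1-\alpha)}.$$
Lemma \ref{kato}, applied to ${\bf u}_r$ and ${\bf P}$ in $\An_2$, gives the same rate in $L^\infty(\Sph)$. For $\alpha=1/(d+1)$ the exponent is $1/d$.

If every $\Lambda_k$ has positive upper density at $0$, then ${\bf P}$ is connected by uniform convergence. It therefore depends on one variable $x\cdot\nu$. We may take $\alpha=1/2$, and the exponent becomes $1$. Together with \eqref{nondeg} this gives, near the origin,
$$\Gamma_k\subset\left\{|x\cdot\nu|\le C|x|(-\log|x|)^{-1/2}\right\}\qquad\text{for all }k.$$

It remains to check that a graded problem is still rigid after the reduction to \eqref{norm} at an arbitrary free boundary point. The reduced problem has at most $N$ membranes. Each is a block of consecutive original ones, with the sum of their weights and the average of their forces. The new force gaps lie in $[K^{-1},NK]$.

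Let $\delta\le1/2$. At most four blocks meet $\{k_0,\dots,N\}$. They come last, and their weights are comparable within a factor $6K^3$. Any other block weighs at most $2\delta$ times the next one. So the reduced problem is $(K',2\delta)$-graded with $K'=K'(N,K)$. By the proof of Theorem \ref{T1} it is rigid if $\delta(N,K)$ is small.
\end{proof}

\end{document}
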